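\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bsum}{\mathbin{\natural}}

\title{The ECH Spectrum of a Contact Connected Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two closed contact three-manifolds, one can join them by a Weinstein one-handle. Wang conjectured (\cite{Wang}) that as the handle shrinks, the $k$-th ECH spectral invariant of the connected sum converges to $\max_{i+j=k}(c_i+c_j)$, which is the value for the disjoint union. In this paper we show that the conjecture is false for every $k\geq 3$, already for boundaries of convex domains in $\R^4$. Every polydisk other than a cube gives a counterexample when it is joined to a suitable ellipsoid. Moreover the limit is not determined by the ECH capacities of the summands. We define a new invariant using the kernel of $U_1-U_2$ on the filtered ECH of the disjoint union. We prove that it bounds the spectrum of the connected sum from below in general, and that it equals the limit for boundaries of star-shaped domains.
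\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The ECH spectrum}

In this article we study how the spectrum of embedded contact homology (ECH) behaves under contact connected sum.

Let $Y$ be a closed connected three-manifold with a nondegenerate contact form $\lambda$. The chain complex of ECH is generated over $\Z_2$ by certain finite sets of Reeb orbits with multiplicities (see \cite{bn}, and Section \ref{sec:review} below). Generators of action less than $L$ span a subcomplex, with homology $ECH^L(Y,\lambda)$. There is a map $U$ of degree $-2$, and the empty set of orbits defines a class $[\emptyset]$. When $[\emptyset]\neq 0$, the ECH spectrum is the sequence
\begin{equation}\label{eq:ck}
c_k(Y,\lambda):=\inf\{L \mid \text{some } \zeta\in ECH^L(Y,\lambda) \text{ satisfies } U^k\zeta=[\emptyset] \text{ in } ECH(Y,\lambda)\}.
\end{equation}
If $Y$ bounds a Liouville domain $X$, these numbers are the ECH capacities $c_k(X)$ of Hutchings \cite{qech}. They give sharp obstructions to embedding one four-dimensional ellipsoid into another (\cite{McDuff}), and their asymptotics recover the volume (\cite{CHR}).

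\subsection{Connected sums}

Let $(Y_1,\lambda_1)$ and $(Y_2,\lambda_2)$ be as above. Attaching a Weinstein one-handle (\cite{Weinstein}) whose belt sphere has radius $R$ produces a contact form on $Y_1\# Y_2$, which agrees with $\lambda_1\sqcup\lambda_2$ away from the handle. We write $Y_1\#_R Y_2$ for the result, and we usually leave contact forms out of the notation.

Wang \cite{Wang} proved that up to any given action, and for small $R$, the ECH chain complex of $Y_1\#_RY_2$ is equivalent to the mapping cone of $U_1+U_2$. Here $U_1$ and $U_2$ are the two $U$ maps of $Y_1\sqcup Y_2$. She then proposed the following formula, and observed that it holds for boundaries of irrational ellipsoids.

\begin{conjecture}[{\cite[Conjecture 1.6]{Wang}}]\label{conj}
\[
\lim_{R\to 0}c_k(Y_1\#_RY_2)=\max_{i+j=k}\big(c_i(Y_1)+c_j(Y_2)\big).
\]
\end{conjecture}

The right hand side is $c_k(Y_1\sqcup Y_2)$, by \cite[Section 5]{qech}. So the conjecture says that the spectrum cannot detect a sufficiently thin handle.

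For domains in $\R^4$ the left hand side can be described without choosing a handle, in a way that also allows corners.

\begin{definition}\label{def:natural}
Let $X_1,X_2\subset\R^4$ be compact star-shaped domains. We define $c_k(X_1\bsum X_2)$ to be the infimum of $c_k(Z)$ over all connected Liouville domains $Z$ with connected boundary such that a neighborhood of $X_1\sqcup X_2$ embeds symplectically into the interior of $Z$.
\end{definition}

When the boundaries $Y_i=\p X_i$ are smooth, this is the limit in Conjecture \ref{conj} (see Proposition \ref{prop:limit}).

\subsection{Main results}

We write
\[
P(a,b)=\{\pi|z_1|^2\le a,\ \pi|z_2|^2\le b\},\qquad
E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b\le 1\}
\]
for the polydisk and the ellipsoid in $\mathbb{C}^2$. We prove the following.

\begin{theorem}\label{thm:main}
Let $k\ge 3$ and $1<a<k/2$. Set $b=1-\frac{a-1}{k-2}$, and let $B>k$. Then
\[
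c_k\big(P(1,a)\bsum E(b,B)\big)=k,
\]
whereas
\[
\max_{i+j=k}\big(c_i(P(1,a))+c_j(E(b,B))\big)\le k-\frac{(a-1)(k-2a)}{k-2}.
\]
\end{theorem}

For $a=(k+2)/4$ the gap is at least $(k-2)/8$, so it can be a definite proportion of the capacity. Rounding the corners of the polydisk gives:

\begin{corollary}\label{cor:false}
Conjecture \ref{conj} is false for every $k\ge 3$. One can take $Y_1$ and $Y_2$ to be boundaries of smooth strictly convex domains in $\R^4$ with nondegenerate contact forms.
\end{corollary}

We next describe what replaces the conjecture.

\begin{definition}\label{def:sharp}
Let $c_k^{\#}(Y_1,Y_2)$ be the infimum of those $L$ for which there is a class $\eta\in ECH^L(Y_1\sqcup Y_2)$ with
\begin{equation}\label{eq:conditions}
U_1\eta=U_2\eta\ \text{ in } ECH^L(Y_1\sqcup Y_2),\qquad
U_1^k\eta=[\emptyset]\ \text{ in } ECH(Y_1\sqcup Y_2).
\end{equation}
\end{definition}

It is essential that the first equation is imposed at action level $L$, before passing to the direct limit.

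\begin{theorem}\label{thm:formula}
Let $Y_1,Y_2$ be closed connected three-manifolds with nondegenerate contact forms and with $[\emptyset]\neq0$.
\begin{enumerate}
\item For every $R$ and $k$,
\[
c_k(Y_1\#_RY_2)\ \ge\ c_k^{\#}(Y_1,Y_2)\ \ge\ \max_{i+j=k}\big(c_i(Y_1)+c_j(Y_2)\big).
\]
\item If $Y_1$ and $Y_2$ bound star-shaped domains in $\R^4$, then
\[
\lim_{R\to0}c_k(Y_1\#_RY_2)=c_k^{\#}(Y_1,Y_2).
\]
\end{enumerate}
\end{theorem}

The invariant $c_k^\#$ uses the filtered groups together with their $U$ maps. This cannot be avoided: no other expression in the capacities of the summands gives the right answer either.

\begin{corollary}\label{cor:notdetermined}
The domains $P(1,2)$ and $E(1,4)$ have the same ECH capacities, but
\[
c_6\big(P(1,2)\bsum E(\tfrac34,7)\big)=6,\qquad c_6\big(E(1,4)\bsum E(\tfrac34,7)\big)=\tfrac{11}{2}.
\]
\end{corollary}

\begin{remark}
We do not decide whether the conjectured formula always holds for $k=1,2$. We also prove the equality in Theorem \ref{thm:formula} only for star-shaped domains. For other contact manifolds we obtain only the inequality.
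\end{remark}

\subsection{Some technical details}

Suppose $Y_1$ and $Y_2$ are three-spheres. A class that realizes $c_k(Y_1\sqcup Y_2)$ has one term for each splitting $k=i+j$. These terms can be chosen independently, each with the least possible action, and this gives the maximum on the right of Conjecture \ref{conj}. A class that comes from a connected manifold satisfies $U_1\eta=U_2\eta$. This equation ties the terms for adjacent splittings to each other.

For the polydisk $P(1,a)$ the terms of least action cannot always be tied together. In degree $2s$ with $s$ small, the cheapest generator is $\gamma_1^s$, where $\gamma_1$ is the Reeb orbit of action about $1$. For larger $s$ there are cheaper generators, of action about $a+\lfloor s/2\rfloor$, which also wind in the long direction. We show that a generator which winds in the long direction and admits a holomorphic current to $\gamma_1^s$ has action at least $s+a$. Below that level, a sequence of classes related by $U$ which starts with powers of $\gamma_1$ has to continue with powers of $\gamma_1$. The ellipsoid takes up some of the available action, and it forces the sequence to start this way.

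The estimate comes from linking numbers with one of the two axis orbits. This use of intersection positivity is due to Hutchings \cite{calabi}, and it is applied to toric domains in \cite[Sections 9 and 10]{Yao}. It lets us do without the full combinatorial description of the chain complex (\cite{Choi,beyond}).

We mention some related work. Filtered homology of polydisks was used to distinguish isotopy classes of embeddings by Floer, Hofer and Wysocki \cite{FHW}, and Coyne \cite{Coyne} uses ECH for the same purpose. Coyne also obtains obstructions to embedding disjoint unions of convex toric domains by prescribing one splitting of the index among the components. The new point here is to compare different splittings.

Section \ref{sec:review} collects the facts about ECH that we use. The lower bound is proved in Section \ref{sec:lower}, and the counterexamples are constructed in Sections \ref{sec:polydisk} and \ref{sec:applications}. These sections do not use the chain level results of \cite{Wang}. Those results enter in Section \ref{sec:cone}, where we prove the second part of Theorem \ref{thm:formula} and Corollary \ref{cor:notdetermined}.

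\section{ECH review}\label{sec:review}

References for this section are \cite{bn} and \cite{qech}.

\subsection{Filtered ECH and the $U$ map}

Let $(Y,\lambda)$ be a closed three-manifold with a nondegenerate contact form. An orbit set is a finite product $\alpha=\prod\alpha_i^{m_i}$ of distinct simple Reeb orbits with positive multiplicities. Its action is $\A(\alpha)=\sum m_i\int_{\alpha_i}\lambda$. It is an ECH generator if $m_i=1$ for all hyperbolic $\alpha_i$.

\begin{convention}
We use $\Z_2$ coefficients, and we only consider orbit sets that are nullhomologous in $Y$.
\end{convention}

Fix a generic $\lambda$-compatible almost complex structure $J$ on $\R\times Y$. The coefficient $\la\p\alpha,\beta\ra$ counts $J$-holomorphic currents from $\alpha$ to $\beta$ of ECH index one, modulo translation. The coefficient $\la U\alpha,\beta\ra$ counts those of ECH index two through a generic point. Neither map increases the action, so $U$ acts on $ECH^L(Y)$. We write $\iota$ for the maps $ECH^L\to ECH^{L'}$ with $L\le L'$, and for the maps to the direct limit $ECH(Y)$.

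The chain complex of $Y_1\sqcup Y_2$ is the tensor product of the two chain complexes, and actions add. It has two commuting $U$ maps, $U_1=U\otimes 1$ and $U_2=1\otimes U$. The number $c_k(Y_1\sqcup Y_2)$ is defined as in \eqref{eq:ck}, by requiring $U_1^iU_2^j\zeta=[\emptyset]$ whenever $i+j=k$.

The spectrum satisfies $c_k(Y,t\lambda)=t\,c_k(Y,\lambda)$ for $t>0$. It is $C^0$ continuous in the contact form, and this defines it for degenerate forms.

\subsection{Cobordism maps}

A weakly exact cobordism from $(Y_+,\lambda_+)$ to $(Y_-,\lambda_-)$ is a compact four-manifold $W$ with $\p W=Y_+-Y_-$, together with an exact symplectic form that restricts to $d\lambda_\pm$ on $Y_\pm$.

\begin{theorem}[{\cite{HT}, \cite[Theorem 2.3]{qech}, \cite[Section 1.5]{bn}}]\label{thm:cob}
Let $W$ be a weakly exact cobordism between nondegenerate contact forms. For each $L$ there is a map $\Phi^L:ECH^L(Y_+)\to ECH^L(Y_-)$. These maps commute with $\iota$, and their direct limit takes $[\emptyset]$ to $[\emptyset]$. If $U_+$ and $U_-$ are the $U$ maps of components of $Y_+$ and $Y_-$ that lie in the same component of $W$, then
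\[
\Phi^L\circ U_+=U_-\circ\Phi^L.
\]
\end{theorem}

The last property is stated for the direct limit in \cite{qech}, and in the filtered form that we need in \cite{bn}. One consequence of the theorem is that ECH capacities are monotone under symplectic embeddings.

\subsection{Star-shaped domains}\label{sec:star}

Let $Y$ be the boundary of a smooth star-shaped domain in $\R^4$, with the restriction of the standard Liouville form, and assume this form is nondegenerate. The ECH index gives an absolute grading $I$ with $I(\emptyset)=0$. For a simple elliptic orbit $\gamma$ it is
\begin{equation}\label{eq:index}
I(\gamma^m)=m\,c_\tau(\gamma)+m^2Q_\tau(\gamma)+\sum_{l=1}^m\big(2\lfloor l\theta\rfloor+1\big).
\end{equation}
Here $\tau$ is a trivialization of the contact structure over $\gamma$, and $\theta$ is the rotation angle with respect to $\tau$. The terms $c_\tau$ and $Q_\tau$ are the relative Chern class and the relative self-intersection number of a spanning surface.

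For any nondegenerate form defining the tight contact structure on $S^3$, the group $ECH_*$ is $\Z_2$ in degrees $0,2,4,\dots$ and is zero otherwise. The class $[\emptyset]$ generates degree zero, and $U:ECH_{2s}\to ECH_{2s-2}$ is an isomorphism for $s\geq1$. So $c_k$ is the infimum of the levels at which the generator of $ECH_{2k}$ can be represented.

If $B/b$ is irrational, then $\p E(b,B)$ has two simple Reeb orbits, with actions $b$ and $B$. There is exactly one ECH generator in each degree $0,2,4,\dots$, and the degree increases with the action. Hence the differential vanishes, and $U$ takes each nonempty generator to the previous one. For all $b$ and $B$, the capacities $c_k(E(b,B))$ are the numbers $mb+nB$ with $m,n\geq0$, listed in increasing order with repetitions. For polydisks we have \cite[Theorem 1.4]{qech}
\begin{equation}\label{eq:polydisk}
c_k(P(1,a))=\min\{m+an\mid m,n\in\Z_{\ge0},\ (m+1)(n+1)\ge k+1\}.
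\end{equation}

\section{A lower bound for connected sums}\label{sec:lower}

The lower bound uses only the connectedness of the cobordism.

\begin{proposition}\label{prop:lower}
Suppose $Y_+$ is connected and there is a connected weakly exact cobordism from $Y_+$ to $Y_1\sqcup Y_2$. Then $c_k(Y_+)\ge c_k^\#(Y_1,Y_2)$.
\end{proposition}

\begin{proof}
By continuity we may assume that the contact form on $Y_+$ is nondegenerate. Let $L>c_k(Y_+)$, and choose $\zeta\in ECH^L(Y_+)$ with $\iota U^k\zeta=[\emptyset]$. Set $\eta=\Phi^L\zeta$. We apply Theorem \ref{thm:cob} once for each of the two negative boundary components. This gives
\[
U_1\eta=\Phi^L(U\zeta)=U_2\eta\quad\text{in } ECH^L(Y_1\sqcup Y_2).
\]
Also $\iota U_1^k\eta=\iota\Phi^L(U^k\zeta)=[\emptyset]$. So $\eta$ satisfies \eqref{eq:conditions}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}, part 1]
For $t>0$, the handle and a collar $[-t,0]\times(Y_1\sqcup Y_2)$ in the symplectization form a connected exact cobordism from $Y_1\#_RY_2$ to $(Y_1\sqcup Y_2,e^{-t}(\lambda_1\sqcup\lambda_2))$. By Proposition \ref{prop:lower} and scaling, $c_k(Y_1\#_RY_2)\ge e^{-t}c_k^\#(Y_1,Y_2)$. We let $t\to0$.

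If $\eta$ satisfies \eqref{eq:conditions}, then $\iota U_1^iU_2^j\eta=[\emptyset]$ for all $i+j=k$. Hence $c_k^\#(Y_1,Y_2)\ge c_k(Y_1\sqcup Y_2)$. The second inequality is now the disjoint union formula of \cite{qech}.
\end{proof}

We next compare Definition \ref{def:natural} with the limit over thin handles.

\begin{convention}
As $R$ decreases to $0$, the handles $H_R$ are nested and shrink to their common core arc.
\end{convention}

\begin{proposition}\label{prop:limit}
If $X_1,X_2$ are smooth star-shaped domains with boundaries $Y_1,Y_2$, then
\[
\lim_{R\to0}c_k(Y_1\#_RY_2)=c_k(X_1\bsum X_2).
\]
\end{proposition}

\begin{proof}
The manifold $Y_1\#_RY_2$ bounds the Liouville domain $X_R=X_1\cup H_R\cup X_2$. If we enlarge $X_R$ by the Liouville flow for time $t>0$, we get a domain $Z$ as in Definition \ref{def:natural}, with $c_k(Z)=e^tc_k(X_R)$. Hence $c_k(X_1\bsum X_2)\le c_k(X_R)$ for all $R$.

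Conversely, let $\varphi$ embed a neighborhood of $X_1\sqcup X_2$ into the interior of such a $Z$. The complement of $\varphi(X_1\sqcup X_2)$ is connected. So, after shrinking the neighborhood, we can extend $\varphi$ to an embedding of the core arc in this complement. The space of symplectic frames of $\R^4$ with a given first vector is connected, so we can also extend $d\varphi$ along the arc as a symplectic bundle map. By the relative Moser argument, $\varphi$ then extends to a symplectic embedding of a neighborhood of the union of $X_1$, $X_2$ and the arc. This neighborhood contains $X_R$ for small $R$. By monotonicity, $c_k(X_R)\le c_k(Z)$ for all such $R$.
\end{proof}

\begin{remark}\label{rem:continuity}
The number $c_k(X_1\bsum X_2)$ is monotone in each $X_i$. It is multiplied by $t$ when both symplectic forms are multiplied by $t$. Hence it is continuous under $C^0$ small radial perturbations of the boundaries.
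\end{remark}

\section{Holomorphic curves for a rounded polydisk}\label{sec:polydisk}

Throughout this section we fix an integer $k\ge3$ and a real number $a\ge1$.

\subsection{Reeb orbits}

We first choose a nondegenerate approximation of $P(1,a)$. Approximations of this kind are used in \cite{beyond}.

\begin{lemma}\label{lem:model}
For each $\ep>0$ there is a smooth strictly convex domain $X$ with
\[
P(1,a)\subset X\subset P\big(1+\ep,(1+\ep)a\big)
\]
whose boundary $Y$ is nondegenerate and has simple elliptic orbits $\gamma_1,\gamma_2$ with the following properties.
\begin{enumerate}
\item $\lk(\gamma_1,\gamma_2)=1$. With respect to the framing of linking number zero, the rotation angle of each $\gamma_i$ lies in $(0,1/k)$.
\item $I(\gamma_1^m)=2m$ for $0\le m\le k$, and $I(\gamma_2)=2$.
\item For a simple orbit $\gamma$ define
\[
(x(\gamma),y(\gamma))=
\begin{cases}
(1,0) & \gamma=\gamma_1,\\
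(0,1) & \gamma=\gamma_2,\\
(\lk(\gamma,\gamma_2),\lk(\gamma,\gamma_1)) & \text{otherwise},
\end{cases}
\]
and extend additively to orbit sets. Every simple orbit other than $\gamma_1,\gamma_2$ of action at most $k$ has $x\ge1$ and $y\ge1$. Every orbit set $\alpha$ of action at most $k$ satisfies
\begin{equation}\label{eq:action}
\A(\alpha)\ge x(\alpha)+a\,y(\alpha).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $A\in(1,1+\ep)$ and a smooth function $f:[0,A]\to\R$ with
\[
f'<0,\qquad f''<0,\qquad f(A)=0,\qquad a<f(1)<f(0)<(1+\ep)a.
\]
We can arrange that $\theta_1=-1/f'(A)$ and $\theta_2=-f'(0)$ are irrational and less than $1/k$. Let $\Omega$ be the region in the first quadrant under the graph of $f$. The toric domain
\[
X_\Omega=\{(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\}
\]
is smooth, with a boundary of positive curvature, and it satisfies the required inclusions strictly.

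The circles $\gamma_1=\{z_2=0\}$ and $\gamma_2=\{z_1=0\}$ in $\p X_\Omega$ are Reeb orbits with actions $A>1$ and $f(0)>a$. Trivialize the contact structure over each of them using the complex coordinate that vanishes on it. This is the framing of linking number zero. In this trivialization $\gamma_i$ has rotation angle $\theta_i$, and $Q_\tau=0$, $c_\tau=1$. So the first two properties hold, by \eqref{eq:index}.

Every other simple orbit lies in a torus over a point of the graph of $f$ where the outward normal is a multiple of a primitive vector $(p,q)$ with $p,q\ge1$. This orbit has $(x,y)=(p,q)$, and its action is
\[
\max_{w\in\Omega}(pw_1+qw_2)>p+aq.
\]
In particular only finitely many of these tori contain orbits of action at most $k$.

Let $X$ be a $C^\infty$ small perturbation of $X_\Omega$ with nondegenerate boundary. The orbits $\gamma_1,\gamma_2$ continue to nearby orbits, which we denote by the same symbols, and the first two properties persist. By Arzel\`a--Ascoli, if the perturbation is small enough then each simple orbit of action at most $k$ is close to a cover of an unperturbed orbit. The covers of $\gamma_1$ and $\gamma_2$ are nondegenerate, so the only simple orbits arising from them are $\gamma_1$ and $\gamma_2$. Any other such orbit is close to an $m$-fold cover of an orbit in one of the tori above. It then has $(x,y)=(mp,mq)$, and its action is still greater than $m(p+aq)$. This proves the third property.
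\end{proof}

\subsection{A linking inequality}

Let $Y$ be as in Lemma \ref{lem:model}, and let $J$ be a generic compatible almost complex structure on $\R\times Y$.

\begin{proposition}\label{prop:linking}
Let $m\geq 0$, and let $\alpha$ be an orbit set with $\A(\alpha)<\min(k,m+a)$. If there is a $J$-holomorphic current from $\alpha$ to $\gamma_1^m$, then $\alpha$ is a power of $\gamma_1$.
\end{proposition}

\begin{proof}
Let $\mathcal{C}$ be such a current. It has no negative end at $\gamma_2$, so $\R\times\gamma_2$ is not one of its components. By the asymptotic analysis of \cite{HWZ}, the current $\mathcal C$ is disjoint from $\R\times\gamma_2$ outside $[-S,S]\times Y$ for large $S$. Let $\ell_\pm$ be the linking number with $\gamma_2$ of the slice $\mathcal{C}\cap(\{\pm S\}\times Y)$. The intersection number of $\mathcal C$ with $\R\times\gamma_2$ is $\ell_+-\ell_-$, so positivity of intersections gives
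\[
\ell_+\ge\ell_-=m.
\]

The positive ends at orbits other than $\gamma_2$ contribute $x(\alpha)$ to $\ell_+$. A positive end at a $q$-fold cover of $\gamma_2$ contributes its winding number around $\gamma_2$, measured in the framing of linking number zero. By \cite{HWZ} (see also \cite[Section 5.1]{bn}), this winding number is at most $\lfloor q\theta_2\rfloor$, where $\theta_2$ is the rotation angle of $\gamma_2$. We have $q<k$ by \eqref{eq:action}, so $\lfloor q\theta_2\rfloor=0$. We conclude that $x(\alpha)\ge\ell_+\geq m$.

If $y(\alpha)\ge1$, then \eqref{eq:action} gives $\A(\alpha)\ge m+a$, contrary to the hypothesis. So $y(\alpha)=0$. By Lemma \ref{lem:model}, the only simple orbit that can appear in $\alpha$ is $\gamma_1$.
\end{proof}

For a chain $z$, let $\rho_m(z)\in\Z_2$ be the coefficient of $\gamma_1^m$ in $z$.

\begin{corollary}\label{cor:rho}
Let $0\le m\le k$ and $L\le\min(k,m+a)$.
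\begin{enumerate}
\item The function $\rho_m$ descends to $ECH^L(Y)$. It is compatible with the maps $\iota$ between such levels.
\item If $m<k$ and $\zeta\in ECH^L(Y)$ satisfies $\rho_m(U\zeta)=1$, then $\rho_{m+1}(\zeta)=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\alpha$ be a generator of action less than $L$ such that $\gamma_1^m$ appears in $\p\alpha$ or in $U\alpha$. By Proposition \ref{prop:linking} we have $\alpha=\gamma_1^n$. Here $n<k$ by \eqref{eq:action}, so $I(\alpha)=2n$.

If $\gamma_1^m$ appears in $\p\alpha$, then $I(\alpha)=2m+1$, which is impossible. So $\rho_m$ vanishes on boundaries, and the first statement follows.

If $\gamma_1^m$ appears in $U\alpha$, then $n=m+1$. So a cycle $z$ with $\rho_m(Uz)=1$ must contain $\gamma_1^{m+1}$. The function $\rho_{m+1}$ is defined on $ECH^L(Y)$ by the first statement, and this proves the second.
\end{proof}

\section{Applications to polydisks and ellipsoids}\label{sec:applications}

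We now estimate $c_k^\#$ when the second summand is a long ellipsoid.

\begin{proposition}\label{prop:key}
Let $k\geq 3$, $a\geq 1$ and $0<b\le1$. Let $Y_1$ be a manifold given by Lemma \ref{lem:model}, and let $Y_2=\p E(b,B)$, where $B>k$ and $B/b$ is irrational. Then
\[
c_k^\#(Y_1,Y_2)\ge\min\big(k,\ 1+a+(k-2)b\big).
\]
\end{proposition}

\begin{proof}
Suppose that $L$ is less than the right hand side, and that $\eta\in ECH^L(Y_1\sqcup Y_2)$ satisfies \eqref{eq:conditions}. Both $U$ maps have degree $-2$, so we may replace $\eta$ by its component in degree $2k$.

\textbf{Step 1.} We rewrite \eqref{eq:conditions} in terms of $Y_1$ alone. Let $\delta$ be the Reeb orbit of action $b$ in $Y_2$. Since $L<B$, the only generators of $Y_2$ with action less than $L$ are powers of $\delta$. By Section \ref{sec:star} they satisfy $I(\delta^j)=2j$ and $\p\delta^j=0$, and $U\delta^j=\delta^{j-1}$ for $j\geq1$. Therefore
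\[
ECH^L(Y_1\sqcup Y_2)=\bigoplus_{j\ge0}ECH^{L-jb}(Y_1)\otimes\delta^j.
\]
Set $L_s=L-(k-s)b$, and write
\[
\eta=\sum_{s\le k}\zeta_s\otimes\delta^{k-s},\qquad \zeta_s\in ECH_{2s}^{L_s}(Y_1).
\]
Comparing the coefficients of $\delta^{k-s}$ in $U_1\eta=U_2\eta$ gives
\begin{equation}\label{eq:tower}
U\zeta_s=\iota\zeta_{s-1}\quad\text{in } ECH^{L_s}(Y_1),\qquad s\le k.
\end{equation}
The second condition in \eqref{eq:conditions} says that $U^k\zeta_k=[\emptyset]$ in $ECH(Y_1)$. Together with \eqref{eq:tower}, this gives $U^2\zeta_2=[\emptyset]$ in $ECH(Y_1)$. In particular $\zeta_2\ne0$.

Because $b\le1$, our assumption on $L$ gives
\begin{equation}\label{eq:levels}
L_s<k\quad\text{and}\quad L_s<1+a+(s-2)b\le (s-1)+a,\qquad 2\le s\le k.
\end{equation}

\textbf{Step 2.} We show that $\rho_2(\zeta_2)=1$. By \eqref{eq:action} and \eqref{eq:levels}, a generator of action less than $L_2$ has $x+ay<1+a$. Since $a\ge1$, either $y=0$ or $(x,y)=(0,1)$. So the generator is a power of $\gamma_1$, or it is $\gamma_2$. The only one of these in degree $4$ is $\gamma_1^2$. As $\zeta_2\neq0$, we have $\zeta_2=[\gamma_1^2]$.

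\textbf{Step 3.} Suppose that $3\le s\le k$ and $\rho_{s-1}(\zeta_{s-1})=1$. By \eqref{eq:levels}, Corollary \ref{cor:rho} applies at level $L_s$ with $m=s-1$. Its first part and \eqref{eq:tower} give
\[
\rho_{s-1}(U\zeta_s)=\rho_{s-1}(\iota\zeta_{s-1})=1.
\]
Its second part then gives $\rho_s(\zeta_s)=1$. By induction $\rho_k(\zeta_k)=1$, so $\gamma_1^k$ has action less than $L_k=L<k$. This contradicts \eqref{eq:action}.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $k\ge3$, $a\ge1$, $0<b\le1$ and $B>k$. If $1+a+(k-2)b\ge k$, then
\[
c_k\big(P(1,a)\bsum E(b,B)\big)=k.
\]
\end{proposition}

\begin{proof}
Let $Z$ be as in Definition \ref{def:natural}. For small $\ep$, the given embedding is defined on the domain $X$ of Lemma \ref{lem:model}. It is also defined on $E(b,B')$, where $k<B'\le B$ and $B'/b$ is irrational. Removing the interiors of these two domains from $Z$ leaves a connected weakly exact cobordism. By Propositions \ref{prop:lower} and \ref{prop:key}, $c_k(Z)\ge k$.

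For the reverse inequality, translate $E(b,B)$ in the $z_2$ direction until it is disjoint from $P(1,a)$. Both domains then lie in the cylinder $\{\pi|z_1|^2\le1\}$. Given $\ep>0$, they lie in the interior of $E(1+\ep,M)$ for large $M$, and this ellipsoid has $c_k=k(1+\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t=\frac{a-1}{k-2}$, so that $0<t<\frac12$ and $b=1-t$. Then $1+a+(k-2)b=k$, and the first statement is Proposition \ref{prop:exact}.

For $j\le k$ we have $c_j(E(b,B))=jb$. Taking $(m,n)=(i,0)$ and $(m,n)=(\lfloor i/2\rfloor,1)$ in \eqref{eq:polydisk} shows that $c_i(P(1,a))\le\min(i,a+i/2)$. So $\Sigma_i=c_i(P(1,a))+c_{k-i}(E(b,B))$ satisfies
\begin{align*}
\Sigma_i&\le i+(k-i)b=k-(k-i)t,\\
\Sigma_i&\le a+\tfrac i2+(k-i)b=k-(i-2)\left(\tfrac12-t\right).
\end{align*}
We add $1-2t$ times the first inequality to $2t$ times the second. The result is
\[
\Sigma_i\le k-(k-2)\,t(1-2t)=k-\frac{(a-1)(k-2a)}{k-2}.\qedhere
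\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
Take $a,b,B$ as in Theorem \ref{thm:main}, with $B/b$ irrational. Let $Y_1$ be given by Lemma \ref{lem:model}, and let $Y_2=\p E(b,B)$. By the first part of Theorem \ref{thm:formula} and Proposition \ref{prop:key}, we have $c_k(Y_1\#_RY_2)\ge k$ for every $R$. On the other hand, monotonicity and scaling give $c_i(Y_1)\le(1+\ep)c_i(P(1,a))$. Hence
\[
\max_{i+j=k}\big(c_i(Y_1)+c_j(Y_2)\big)\le(1+\ep)\left(k-\frac{(a-1)(k-2a)}{k-2}\right),
\]
which is less than $k$ when $\ep$ is small.
\end{proof}

\begin{remark}
A small example that can be checked by hand is $k=3$, $a=3/2$, $b=1/2$, $B=4$. The capacities of $P(1,3/2)$ begin $0,1,2,5/2$, and those of $E(1/2,4)$ begin $0,1/2,1,3/2$. So the conjectured value is $5/2$. By Proposition \ref{prop:exact} the true value is $3$.
\end{remark}

\section{Computing the limit using the mapping cone}\label{sec:cone}

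In this section $Y_1$ and $Y_2$ are nondegenerate boundaries of star-shaped domains, and $Y=Y_1\sqcup Y_2$. We quote the following chain level result.

\begin{theorem}[{\cite[Proposition 1.4 and Sections 4--6]{Wang}}]\label{thm:wang}
Given $\Lambda>0$, there are arbitrarily small $R$ such that the following holds below action $\Lambda$, for suitable almost complex structures. The ECH generators of $Y_1\#_RY_2$ are the orbit sets $\alpha$ and $h\alpha$, where $\alpha$ is a generator of $Y$ and $h$ is a hyperbolic orbit in the belt sphere of the handle. We have $I(h\alpha)=I(\alpha)+1$, and $\A(h)\to0$ as $R\to0$. The differential is
\[
\alpha\longmapsto\p\alpha+h\,D\alpha,\qquad h\alpha\longmapsto h\,\p\alpha,
\]
where $\p$ is the differential of $Y$, and $D$ is a chain map that is chain homotopic to $U_1+U_2$.
\end{theorem}

The chain homotopy is defined by counting holomorphic currents, so it does not increase the action. Suppose that $L<\Lambda$ is not the action of an orbit set in $Y$, and that $R$ is small enough that $\A(\alpha)<L$ implies $\A(h\alpha)<L$. The generators containing $h$ span a subcomplex, and we get an exact sequence
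\begin{equation}\label{eq:les}
ECH^L_{2k-1}(Y)\xrightarrow{\ h\ }ECH^L_{2k}(Y_1\#_RY_2)\xrightarrow{\ \pi\ }ECH^L_{2k}(Y)\xrightarrow{U_1+U_2}ECH^L_{2k-2}(Y).
\end{equation}
Its maps commute with $\iota$.

Theorem \ref{thm:wang} does not describe the $U$ map of the connected sum. It also does not describe what happens above action $\Lambda$. We can work around both points because $ECH_{2k}(S^3)$ has only one nonzero element.

\begin{proof}[Proof of Theorem \ref{thm:formula}, part 2]
The limit exists by Proposition \ref{prop:limit}, and it is at least $c_k^\#(Y_1,Y_2)$ by part 1. Let $L>c_k^\#(Y_1,Y_2)$ be a number that is not the action of an orbit set in $Y$. It suffices to show that $c_k(Y_1\#_RY_2)\le L$ for a sequence of values $R\to0$.

\textbf{Step 1.} We choose three more levels $L<L_0<L_1<L_2$, none of which is the action of an orbit set in $Y$. By Proposition \ref{prop:limit} we can take $L_0>c_k(Y_1\#_RY_2)$ for all small $R$. The filtered groups of $Y$ are finite dimensional. So we can choose $L_1$ and $L_2$ such that, for $i=0,1$, each class in $ECH^{L_i}(Y)$ that vanishes in $ECH(Y)$ already vanishes in $ECH^{L_{i+1}}(Y)$. These choices do not depend on $R$. We now take $R$ as in Theorem \ref{thm:wang}, small enough that \eqref{eq:les} is exact at all four levels.

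\textbf{Step 2.} Let $\eta\in ECH^L_{2k}(Y)$ satisfy \eqref{eq:conditions}. By exactness, $\eta=\pi\zeta$ for some $\zeta\in ECH^L_{2k}(Y_1\#_RY_2)$. The connected sum is the tight three-sphere. So by our choice of $L_0$, there is a class $\sigma\in ECH^{L_0}_{2k}(Y_1\#_RY_2)$ that represents the generator of $ECH_{2k}(Y_1\#_RY_2)$.

Let $u_i$ and $v_j$ be the generators of $ECH_{2i}(Y_1)$ and $ECH_{2j}(Y_2)$. The kernel of $U_1+U_2$ on $ECH_{2k}(Y)$ is one dimensional, spanned by $\sum_{i+j=k}u_i\otimes v_j$. The images of $\pi\zeta$ and $\pi\sigma$ in $ECH(Y)$ both lie in this kernel, and the first is nonzero. Hence there is $\kappa\in\Z_2$ such that $\pi(\sigma+\kappa\zeta)$ vanishes in $ECH(Y)$.

\textbf{Step 3.} By Step 1, $\pi(\sigma+\kappa\zeta)$ vanishes at level $L_1$. By exactness at that level, $\sigma+\kappa\zeta=h\mu$ for some $\mu\in ECH^{L_1}_{2k-1}(Y)$. Since $ECH(Y)$ is zero in odd degrees, $\mu$ vanishes at level $L_2$. Therefore $\sigma=\kappa\zeta$ in $ECH^{L_2}(Y_1\#_RY_2)$, and hence in $ECH(Y_1\#_RY_2)$. As $\sigma$ is nonzero there, $\zeta$ represents the generator of $ECH_{2k}(Y_1\#_RY_2)$. This gives $c_k(Y_1\#_RY_2)\le L$.
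\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:notdetermined}]
The equality of capacities is known (see \cite{CFS}), and we include the short computation. The capacities of both domains are integers. Fix an integer $T\geq0$. By \eqref{eq:polydisk}, the number of $k$ with $c_k(P(1,2))\le T$ is $\max_{n\geq 0}(n+1)(T-2n+1)$. For $E(1,4)$ the corresponding number is
\[
\sum_{0\le l\le T/4}(T-4l+1)=\max_{n\ge0}\sum_{l=0}^n(T-4l+1)=\max_{n\ge0}\,(n+1)(T-2n+1).
\]
So the two sequences agree.

The value for $P(1,2)$ is the case $k=6$, $a=2$ of Theorem \ref{thm:main}.

Next let $Y_1,Y_2$ be boundaries of irrational ellipsoids, and let $\alpha_i$, $\beta_j$ be their generators in degrees $2i$, $2j$. The chain $\sum_{i+j=k}\alpha_i\otimes\beta_j$ satisfies \eqref{eq:conditions} at every level above $\max_{i+j=k}(c_i(Y_1)+c_j(Y_2))$. By Theorem \ref{thm:formula}, the conjectured formula holds in this case, as Wang observed. By Proposition \ref{prop:limit} and Remark \ref{rem:continuity}, it holds for all ellipsoids. The capacities of $E(1,4)$ begin $0,1,2,3,4,4,5$, and $c_j(E(\frac34,7))=\frac34j$ for $j\le6$. The maximum over $i+j=6$ is attained at $i=4$, and equals $\frac{11}2$.
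\end{proof}

\end{document}
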